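\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\wick}[1]{{:}#1{:}}

\title{Sharp hiding thresholds in Gaussian boson sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

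\begin{document}
\maketitle

\begin{abstract}
The hiding property in Gaussian boson sampling says that an $N\times N$ submatrix of the matrix describing the output state is close in total variation distance to a complex symmetric Gaussian matrix. When $K$ of the $M$ input modes are equally squeezed, it is known to hold for $N=o(\sqrt K)$, with error $O(N/\sqrt K)$. We determine the distance up to absolute constants: it is of order $\min\{1,\,|1-2K/M|N^2/K+N^3/K^2\}$. In particular, squeezing half of the modes gives hiding exactly for $N=o(M^{2/3})$, beyond the size $o(\sqrt M)$ that had been conjectured to be maximal. This is a special case of a two-sided estimate for arbitrary squeezing parameters. With $L$ suitably chosen squeezing strengths the threshold becomes $N=o(M^{2L/(2L+1)})$, and there is a fixed choice of squeezing parameters for which hiding holds for all $N=o(M)$.
\end{abstract}

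\section{Introduction and main results}

Gaussian boson sampling (GBS) \cite{Hamilton,Kruse} is a variant of boson sampling \cite{AA} and one of the main proposals for demonstrating quantum advantage. Squeezed vacuum states with parameters $r_1,\dots,r_M\ge0$ enter an interferometer described by an $M\times M$ unitary $U$, and photons are counted at the outputs. The pattern $\mathbf n\in\{0,1,2,\dots\}^M$ occurs with probability
\begin{equation}\label{eq:prob}
\mathbf P[\mathbf n]=\frac{\big|\operatorname{Haf}\big[(U\diag(\tanh r_j)U^T)_{\mathbf n,\mathbf n}\big]\big|^2}{\prod_j \mathbf n_j!\cosh r_j},
\end{equation}
where $\operatorname{Haf}$ is the hafnian and the subscript means that row and column $j$ are repeated $\mathbf n_j$ times. Thus $\mathbf P[\mathbf n]$ depends on $U$ only through the principal submatrix indexed by the occupied modes. Arguments for the classical hardness of GBS take $U$ to be Haar random and replace this submatrix by a Gaussian matrix. The statement that the replacement costs little in total variation distance is the \emph{hiding property} \cite{AA,Deshpande}.

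The overall scale of the numbers $\tanh r_j$ plays no role here. We therefore describe the input by its \emph{profile} $t_j=\tanh r_j/\max_i\tanh r_i\in[0,1]$, and put
\begin{equation}\label{eq:W}
K=\sum_{j=1}^M t_j^2,\qquad W=\sqrt{\frac{M(M+1)}{K}}\;U\diag(t)U^T .
\end{equation}
Let $Z_N$ be the upper left $N\times N$ block of $W$. Every other principal block of this size has the same law. \emph{Equal squeezing} means that all $t_j\in\{0,1\}$. In that case $K$ is the number of squeezed modes, and $Z_N$ is a multiple of $U_{NK}U_{NK}^T$, where $U_{NK}$ is an $N\times K$ block of $U$. Let $\G_N$ be the complex symmetric $N\times N$ matrix whose entries on and above the diagonal are independent circular complex Gaussians, with variance $2$ on the diagonal and $1$ off it.

Shou, Miller and Galitski \cite{SMG} proved that the distance between $Z_N$ and $\G_N$ is $O(N/\sqrt M)$ when $K=M$. Shou, Gorshkov, Galitski and Miller \cite{SGGM} extended this to the bound $O(N/\sqrt K)$ for any number of equally squeezed modes. For $K$ proportional to $M$, the resulting range $N=o(\sqrt M)$ is the one conjectured to be maximal \cite{Deshpande,SGGM}. Our first theorem gives the true order of the distance. We write $a\asymp b$ if $a/b$ is bounded above and below by positive constants.

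\begin{thm}[equal squeezing]\label{thm:equal}
There is an absolute constant $K_0$ such that, for equal squeezing with $K_0\le K\le M$ and $2\le N\le M$,
\[
\dtv(Z_N,\G_N)\asymp\min\left\{1,\ \Big|1-\frac{2K}{M}\Big|\,\frac{N^2}{K}+\frac{N^3}{K^2}\right\},
\]
with absolute implied constants.
\end{thm}

If $K/M$ stays away from $1/2$, which includes the case $K=M$, the error is the square of the earlier bound, and $N=o(\sqrt K)$ is necessary as well as sufficient. If $K=M/2+O(M^{2/3})$, hiding holds if and only if $N=o(M^{2/3})$.

\begin{rmk}
(i) The special role of $K=M/2$ is visible in a single entry, for which
\[
\frac{\E|Z_1|^4}{\E|\G_1|^4}=\Big(1+\frac2K\Big)\frac{M(M+1)}{(M+2)(M+3)}=1+\frac2K-\frac4M+O\Big(\frac1{KM}\Big).
\]
The positive correction comes from summing only $K$ products, and the negative one from unitarity.

(ii) In \cite{SMG,SGGM} the normalization is $M$ in place of $\sqrt{M(M+1)}$. By Pinsker's inequality, rescaling $\G_N$ by $(1+1/M)^{1/2}$ moves its law by $O(N/M)$, so no threshold in this paper depends on that choice.
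\end{rmk}

\subsection{Comparison with hiding in a Gaussian product}

The hiding conjecture is often stated with the target $GG^T/\sqrt K$, where $G$ is an $N\times K$ matrix of i.i.d.\ standard complex Gaussians \cite{Deshpande}. Zhao \cite{Zhao} proved that $MK^{-1/2}U_{NK}U_{NK}^T$ is within $O(N^2/M)$ of this target, uniformly in $K$. In \cite{SGGM} the two targets were shown to be within $O(N/\sqrt K)$ of each other, and the location of the transition between them was left open. Letting $M\to\infty$ in Theorem~\ref{thm:equal} locates it.

\begin{cor}\label{cor:ggt}
For $K\ge K_0$ and $N\ge2$, $\ \dtv(GG^T/\sqrt K,\G_N)\asymp\min\{1,N^2/K\}$.
\end{cor}

So for $K=M/2$ and $\sqrt M\ll N\ll M^{2/3}$, the matrix $Z_N$ is close to $\G_N$ and is \emph{not} close to $GG^T/\sqrt K$. This range cannot be reached by comparing $Z_N$ first with $GG^T$, or with the fully squeezed case as in \cite{SGGM}, because both intermediate laws are already far from that of $\G_N$.

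\subsection{Precise formulation of main result}

For an arbitrary profile, let $\Cat_k=\frac1{k+1}\binom{2k}k$ and define
\begin{equation}\label{eq:Delta}
\Delta_k=\sum_{j=1}^M t_j^{2k}-\Cat_k\frac{K^k}{M^{k-1}},\qquad
\eps_p(N)=\frac{N^2}{M^2}+\sum_{k=2}^{p+1}|\Delta_k|\Big(\frac NK\Big)^k .
\end{equation}
The number $\Delta_k/M$ is the difference between the $2k$-th moment of the profile and that of the quarter-circle law with the same second moment.

\begin{thm}[arbitrary squeezing]\label{thm:main}
For each integer $p\ge2$ there is $K_0(p)$ such that, for every profile with $K\ge K_0(p)$ and every $2\le N\le K^{1-1/p}$,
\[
\dtv(Z_N,\G_N)\asymp\min\{1,\eps_p(N)\}.
\]
The implied constants depend only on $p$.
\end{thm}

The proof uses no formula for the density of $Z_N$. We first show that $\eps_p(N)$ measures how well polynomials of bounded degree distinguish $Z_N$ from $\G_N$. This quantity is the norm of the low-degree likelihood ratio \cite{KWB}, which in general does not bound total variation distance; see \cite{HKK} for results of that kind after noise is added. The main step is to show that, after a negligible truncation, the logarithmic gradient of the density of $Z_N$ is itself a polynomial of bounded degree, up to a very small error. The low-degree bound then controls the Fisher information, and hence the total variation distance.

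Integration by parts on a compact group and the passage through Fisher information are familiar from Stein's method \cite{CM,LNP}. Here the integration by parts is iterated to high order, so that the cancellation at $K=M/2$ is not lost in the error terms.

\subsection{Other squeezing profiles}

Theorem~\ref{thm:main} shows that each further moment matched to the quarter-circle law raises the threshold. Gaussian quadrature matches the most moments with the fewest distinct values, an idea also used for statistical query lower bounds \cite{DKS}.

\begin{cor}[$L$ squeezing strengths]\label{cor:levels}
Fix $L\ge1$ and let $\vartheta=\pi/(2L+2)$. For $i=1,\dots,L$, assign the value $t=\cos(i\vartheta)/\cos\vartheta$ to $\lfloor 2M\sin^2(i\vartheta)/(L+1)\rfloor$ modes, and leave the other modes in the vacuum. Then for large $M$ and $2\le N\le M$,
\[
\dtv(Z_N,\G_N)\asymp\min\Big\{1,\ \frac{N^2}{M^2}+\frac{N^{2L+1}}{M^{2L}}\Big\},
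\]
with constants depending only on $L$. Conversely, fix $\theta_0>0$. For large $M$, every profile with at most $L$ distinct nonzero values and $K\ge\theta_0M$ has $\dtv(Z_N,\G_N)\ge c(L,\theta_0)\min\{1,N^{2L+1}/M^{2L}\}$.
\end{cor}

For $L=1$ this is the half-squeezed input. For $L=2$, one squeezes a sixth of the modes with $t=1$ and half of them with $t=1/\sqrt3$, and hiding holds for $N=o(M^{4/5})$. With no limit on the number of strengths, one can reach every sublinear size.

\begin{thm}[hiding for $N=o(M)$]\label{thm:linear}
There is an absolute constant $C$ such that for every $M\ge2$ some profile satisfies
\[
\dtv(Z_N,\G_N)\le CN^2/M^2\qquad\text{for all }1\le N\le M.
\]
The profile given by the singular values of one sample of $\G_M$ has this property with probability at least $1/2$.
\end{thm}

By Theorem~\ref{thm:main}, no profile has a smaller order of error in the range covered by that theorem. Squeezing parameters are also matched to singular values in \cite[\S VII]{Kruse} and \cite{Grier}, where the device is programmed for the matrix to be encoded. In our results the profile is fixed once, and $U$ is the only source of randomness.

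\subsection{Outline and notation}

Section~\ref{sec:prelim} collects facts on invariant polynomials of Gaussian matrices. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, using three lemmas that are proved in Section~\ref{sec:lemmas}. Section~\ref{sec:cons} proves the remaining results.

We write $\theta=K/M$. For a partition $\kappa$, $|\kappa|$ is its size and $\ell(\kappa)$ its number of parts. For a matrix, $\|\cdot\|$ is the operator norm and $\|\cdot\|_{\rm tr}$ the trace norm. Positive constants $C,c$ may depend on $p$ and on fixed degrees and exponents, but never on $M$, $N$ or the profile. Since $Z_{N'}$ is a block of $Z_N$ for $N'\le N$, the distance $\dtv(Z_N,\G_N)$ is nondecreasing in $N$.

\section{Gaussian preliminaries}\label{sec:prelim}

Regard the space $\Sym_m$ of complex symmetric $m\times m$ matrices as a real Euclidean space with $\langle X,Y\rangle=\operatorname{Re}\Tr(X^\dagger Y)$ and norm $|X|$. The law $\gamma_m$ of $\G_m$ is its standard Gaussian measure. Write $\|\cdot\|_q$ for the norm of $L^q(\gamma_m)$. We use the following dimension-free facts \cite{Janson,NP}.
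\begin{itemize}
\item Poincar\'e inequality: $\operatorname{Var}F\le\|\nabla F\|_2^2$.
\item Hypercontractivity: $\|F\|_q\le(q-1)^{d/2}\|F\|_2$ for $q\ge2$ and polynomials $F$ of degree at most $d$.
\item If $V$ is a polynomial vector field of degree at most $d$, then $\delta V=\langle X,V\rangle-\dv V$ has mean zero and $\|\delta V\|_2\le\sqrt{d+1}\,\|V\|_2$.
\item The Wick map $F\mapsto\wick F$, where $\wick F(X)=F(\partial_Y)e^{\langle Y,X\rangle-|Y|^2/2}|_{Y=0}$, preserves leading terms. It is an isometry from the Fischer inner product $\langle F,F'\rangle_{\rm F}=\bar F(\partial)F'(0)$ to $L^2(\gamma_m)$.
\end{itemize}

Call a function \emph{invariant} if it is unchanged by $X\mapsto uXu^T$ for all unitary $u$. We need the classical decomposition \cite{Hua}, \cite[Ch.~XI]{FK} of the holomorphic polynomials of degree $k$ on $\Sym_m$. They form the orthogonal sum of pairwise inequivalent irreducible spaces $\mathcal V_\kappa^m$, over partitions with $|\kappa|=k$ and $\ell(\kappa)\le m$. The space $\mathcal V_\kappa^m$ is generated by the product of the leading principal minors of orders $i$ raised to the powers $\kappa_i-\kappa_{i+1}$. Its dimension is
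\[
d_\kappa(m)=\prod_{(i,j)\in2\kappa}\frac{m+j-i}{\operatorname{hook}(i,j)},
\]
where the product runs over the boxes of the diagram with rows $2\kappa_1,2\kappa_2,\dots$.

Put $\Phi^m_\kappa=\sum_a|\psi_a|^2$, where $(\psi_a)$ is a Fischer-orthonormal basis of $\mathcal V^m_\kappa$. By Schur's lemma the $\Phi_\kappa^m$ span the invariant polynomials. They are Fischer-orthogonal, with squared norms $d_\kappa(m)$. Hence the multivariate Laguerre polynomials
\[
H^m_\kappa=d_\kappa(m)^{-1/2}\,\wick{\Phi^m_\kappa},\qquad \deg H^m_\kappa=2|\kappa|,
\]
form an orthonormal basis of the invariant polynomials in $L^2(\gamma_m)$.

The number $a_\kappa:=H_\kappa^M(W)$ does not depend on $U$. Since $H^M_{(1)}$ is proportional to $|X|^2-M(M+1)$, the normalization \eqref{eq:W} gives $a_{(1)}=0$.

\begin{lem}[passing to a block]\label{lem:corner}
If $\ell(\kappa)\le N$, then $\E H^N_\kappa(Z_N)=\rho_\kappa a_\kappa$, where
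\[
\rho_\kappa^2=\frac{d_\kappa(N)}{d_\kappa(M)}=\prod_{(i,j)\in2\kappa}\frac{N+j-i}{M+j-i}.
\]
\end{lem}

Define
\[
\beta_n^2=\sum_{1\le|\kappa|\le n,\ \ell(\kappa)\le N}\rho_\kappa^2a_\kappa^2 .
\]
The laws of $Z_N$ and $\G_N$ are both invariant. Averaging over the unitary group and applying Lemma~\ref{lem:corner} therefore gives
\begin{equation}\label{eq:lowdeg}
|\E F(Z_N)-\E F(\G_N)|\le\beta_n\|F\|_2\qquad\text{whenever }\deg F\le2n .
\end{equation}
Equality holds for $F=\sum\rho_\kappa a_\kappa H^N_\kappa$, with the same range of summation as in $\beta_n$.

To estimate the $a_\kappa$ we use centered traces. For $X\in\Sym_M$ and a partition $\lambda$, let
\[
y_k(X)=(M+1)^{-k}\big[\Tr(X^\dagger X)^k-\E\Tr(\G_M^\dagger\G_M)^k\big],\qquad y_\lambda=\prod_i y_{\lambda_i},\qquad y_\emptyset=1 .
\]

\begin{lem}[centered traces]\label{lem:traces}
Fix $n$, and let $M\ge2n$ and $1\le k\le n$. With constants depending only on $n$:
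\begin{enumerate}
\item[(i)] $y_1(W)=0$ and $y_k(W)=\theta^{-k}\Delta_k+O(1)$.
\item[(ii)] For $|\kappa|=k$, we have $H^M_\kappa=\sum_{|\lambda|\le k}c_{\kappa\lambda}y_\lambda$ with $|c_{\kappa\lambda}|\le C$. Conversely, $y_\kappa$ is a combination of the $H^M_\lambda$, $|\lambda|\le k$, with bounded coefficients.
\item[(iii)] $c_{(k)(k)}\ge c$.
\end{enumerate}
\end{lem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Throughout this section $2\le N\le K^{1-1/p}$, and we abbreviate $Z=Z_N$, $\gamma=\gamma_N$ and $\eps=\eps_p(N)$. We will use that
\begin{equation}\label{eq:epslow}
\eps\ge K^{-4}/16 .
\end{equation}
If $M\le4K^2$, this follows from the term $N^2/M^2$. Otherwise $\Delta_2\ge1-2K^2/M\ge1/2$, because $\max_j t_j=1$.

\subsection{Polynomials of bounded degree}

\begin{prop}\label{prop:low}
Fix $n\ge p+1$. If $K$ is sufficiently large and $\eps$ is sufficiently small, depending only on $n$, then $\beta_n\asymp\eps$.
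\end{prop}

\begin{proof}
Let $h=N/M$, so that $h^2\le\eps$, and let $u_k=h^ky_k(W)$. By Lemma~\ref{lem:traces}(i),
\[
u_1=0,\qquad u_k=\Delta_k(N/K)^k+O(h^2)\quad(2\le k\le n).
\]
We claim that $|u_k|\le C\eps$ for all $k\le n$. For $k\le p+1$ this is the definition of $\eps$. For $k\ge p+2$, the inequality $\sum_j t_j^{2k}\le\sum_j t_j^{2p+2}$ gives $|\Delta_k|\le|\Delta_{p+1}|+CK\theta^p$. Since $K(N/K)^p\le1$ and $p\ge2$,
\[
|\Delta_k|(N/K)^k\le\eps+C\theta^p(N/K)^2\le\eps+Ch^2,
\]
which proves the claim.

Now let $2\le k=|\kappa|\le n$. By Lemma~\ref{lem:traces}(ii),
\begin{equation}\label{eq:expand}
h^ka_\kappa=\sum_{|\lambda|\le k}c_{\kappa\lambda}\,h^{k-|\lambda|}\prod_iu_{\lambda_i}=c_{\kappa(k)}u_k+O(h^2+h\eps+\eps^2).
\end{equation}
The three error terms come from the empty partition, the one-part partitions of size less than $k$, and the partitions with at least two parts. If $\ell(\kappa)\le N$, the product formula in Lemma~\ref{lem:corner} gives $\rho_\kappa\asymp h^k$. Together with $a_{(1)}=0$, this proves $\beta_n\le C\eps$.

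For the lower bound, expand $y_1^2$ in the $H_\kappa^M$ with $|\kappa|\le2$. The coefficients are bounded, and the constant term is $\E y_1(\G_M)^2=2M/(M+1)\ge1$. At $W$ both $y_1$ and $H^M_{(1)}$ vanish. So $|a_\kappa|\ge c$ for one of the two partitions of $2$, and since $N\ge2$ we get $h^2\le C\beta_n$. Next, \eqref{eq:expand} with $\kappa=(k)$ and Lemma~\ref{lem:traces}(iii) give
\[
|u_k|\le C(\beta_n+\eps^{3/2}),\qquad 2\le k\le p+1 .
\]
Summing, $\eps\le C(\beta_n+\eps^{3/2})$. For small $\eps$ this yields $\eps\le C\beta_n$.
\end{proof}

\subsection{Polynomial approximation of the score}

\begin{prop}\label{prop:score}
There is an integer $d=d(p)\ge1$ with the following property for all large $K$. There exist a weight $w=w(U)\ge0$ with $\E w=1$, a polynomial map $Q:\Sym_N\to\Sym_N$ of degree at most $d$, and a random matrix $R=R(U)\in\Sym_N$, such that
\begin{equation}\label{eq:small}
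(\E|w-1|^2)^{1/2}+(\E\, w|R|^2)^{1/2}\le CK^{-5}
\end{equation}
and, for every smooth function $\varphi$,
\begin{equation}\label{eq:score}
\E[w\,\nabla\varphi(Z)]=\E[w\,(Q(Z)+R)\,\varphi(Z)].
\end{equation}
\end{prop}

The small parameter in the proof is $\eta=\sqrt{N/K}\le K^{-1/(2p)}$. We first set up the variables.

Identify $\C^M$ with $\R^{2M}$, and let $J$ be multiplication by $i$. The antilinear map $v\mapsto U\diag(t)U^T\bar v$ is a real symmetric matrix $A$. It anticommutes with $J$ and has eigenvalues $\pm t_j$. Let $\alpha_k=\Tr A^k/(2M)$. Then $\alpha_k=0$ for odd $k$, $\alpha_2=\theta$, and $0\le\alpha_k\le\theta$ for even $k\ge2$.

Let $\cE_k$ be the space of real symmetric matrices $S$ on $\R^{2N}=\C^N$ with $JS=(-1)^kSJ$, with inner product $\Tr(SS')$. It depends only on the parity of $k$. Let $X_k\in\cE_k$ be the compression of $A^k$ to $\R^{2N}$, and define
\[
x_k=\frac{X_k-\alpha_kI}{\theta\eta}\in\cE_k,\qquad z=x_1 .
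\]
The space $\cE_1$ is a copy of $\Sym_N$ with squared norms doubled, and under this identification $Z=\sqrt{N(1+1/M)}\,z$.

\begin{lem}[operator norms]\label{lem:norms}
For $N\le K$, $k\ge1$ and $q\ge2$, we have $\E\|x_k\|^q\le C_q$. Also, if $g$ is $N^{-1/2}$ times a standard Gaussian vector of $\cE_k$, then $\E\|g\|^2\le C$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:score}]
\emph{Step 1: integration by parts.}
The Lie algebra of the unitary group consists of the real antisymmetric matrices $\xi$ that commute with $J$. We give it the inner product $\Tr(\xi^T\xi')$. The direction $\xi$ moves $A^k$ with velocity $[\xi,A^k]$.

If $(e_a)$ is an orthonormal basis of the complex anti-Hermitian matrices, then
\[
\sum_a e_a^2=-MI,\qquad \sum_a e_aYe_a=-(\Tr Y)I,\qquad \sum_a e_aYe_a^T=-Y^T .
\]
Passing to real matrices doubles squared norms. It follows that the entries of $A^j-\alpha_jI$ are eigenfunctions of the Laplacian with eigenvalue $-M_j$, where $M_j=M$ for even $j$ and $M_j=M+1$ for odd $j$.

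Let $S\in\cE_j$, extended by zero to $\R^{2M}$. The gradient of $\Tr(SA^j)$ is $[S,A^j]$, which lies in the Lie algebra. Along this gradient, $X_k$ moves with velocity equal to the compression of $[[S,A^j],A^k]$, namely
\[
\Gamma_{kj}S=SX_{j+k}+X_{j+k}S-X_jSX_k-X_kSX_j .
\]
Let $f$ be a smooth function of finitely many of the $x_k$, and let $D_k$ denote its differential in $x_k$. Green's formula gives
\[
M_j\theta\eta\,\E[\langle x_j,S\rangle f]=(\theta\eta)^{-1}\sum_k\E\, D_kf[\Gamma_{kj}S].
\]
Since $\theta\eta^2=N/M$, this can be written as
\begin{equation}\label{eq:ibp}
N\,\E[\langle x_j,S\rangle f]=\sum_k\E\,D_kf[B_{kj}S],\qquad B_{kj}=\frac{M}{M_j\theta}\,\Gamma_{kj}.
\end{equation}
Substituting $X_k=\alpha_kI+\theta\eta x_k$ gives $B_{kj}=b_{kj}\operatorname{Id}+\eta B'_{kj}$, where
\begin{align*}
b_{kj}&=\frac{2M}{M_j}\cdot\frac{\alpha_{j+k}-\alpha_j\alpha_k}{\theta},\\
B'_{kj}S&=\frac M{M_j}\Big(\{S,\;x_{j+k}-\alpha_jx_k-\alpha_kx_j\}-\theta\eta\,(x_jSx_k+x_kSx_j)\Big),
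\end{align*}
and $\{\cdot,\cdot\}$ is the anticommutator. Note that $|b_{kj}|\le2$, that $b_{kj}=0$ when $j+k$ is odd, and that $1\le b_{11}\le2$.

\medskip\noindent\emph{Step 2: a class of polynomials.}
Treat $x=(x_1,x_2,\dots)$ as a free variable in $\prod_k\cE_k$. Let $\|x\|$ be the largest operator norm among the finitely many variables in use. We consider polynomials in $x$ that are either scalar, or $\cE_j$-valued and measured in the \emph{trace} norm. Call such a polynomial \emph{tame} if its degree, the largest index of a variable in it, and its supremum over $\|x\|\le1$ are all bounded in terms of $p$ alone. The construction below has a number of steps bounded in terms of $p$.

By interpolation along lines and polarization, the homogeneous parts of a tame polynomial $F$ and their multilinear forms are bounded. Hence the norms of $F(x)$ and $DF(x)[y]$ are at most $C(1+\|x\|)^C$ and $C(1+\|x\|)^C\|y\|$, respectively. We record three consequences.
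\begin{enumerate}
\item[(a)] If $F$ is a tame scalar, its gradient $\nabla_jF$ in $x_j$ is tame. Indeed, for $u\in\cE_j$ we have $\operatorname{sign}u\in\cE_j$ and $\|u\|_{\rm tr}=\langle u,\operatorname{sign}u\rangle$.
\item[(b)] If $u$ is tame and $\cE_j$-valued, then $\langle x_j,u\rangle$, $B_{kj}u$ and $B'_{kj}u$ are tame. This is because the operators $B_{kj}$ and $B'_{kj}$ act by left and right matrix multiplication.
\item[(c)] For such $u$, an orthonormal basis $(S_a)$ of $\cE_j$, and $g$ as in Lemma~\ref{lem:norms}, define
\[
\dv_ju=\frac1N\sum_{a,k}\langle S_a,D_ku[B_{kj}S_a]\rangle=\sum_k\E_g\langle g,D_ku[B_{kj}g]\rangle .
\]
The second expression and $\E\|g\|^2\le C$ show that $\dv_ju$ is tame. Splitting $B_{kj}$ as in Step~1 writes $\dv_ju$ as a tame polynomial of degree less than $\deg u$ (zero if $u$ is constant), plus $\eta$ times a tame polynomial.
\end{enumerate}

\medskip\noindent\emph{Step 3: truncation.}
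Let $s=\max(\|x_1\|,\|x_2\|)$. By mollifying a Lipschitz function of $s$, choose a smooth $\chi(x_1,x_2)\in[0,1]$ that equals $1$ for $\eta s\le1/10$, is supported in $\eta s\le1/5$, and satisfies $|D\chi[y]|\le C\|y\|$. On its support, $\eta B'_{11}$ has norm at most $\frac25+\frac2{25}<\frac12$ as an operator for the trace norm. So $B_{11}$ is invertible there, with inverse of norm at most $2$. By Lemma~\ref{lem:norms},
\begin{equation}\label{eq:rare}
\mathbf P[\eta s>1/10]\le C_q\eta^q\qquad\text{for every }q .
\end{equation}

For a scalar $F$ and an $\cE_1$-valued $v$, define a functional on smooth test functions by
\[
\Lambda[F,v](\varphi)=\E\Big[\chi^2\Big(F(x)\varphi(z)+\frac1N D\varphi(z)[v(x)]\Big)\Big].
\]
Set $r=15p$. Write $\Lambda\approx\Lambda'$ if $(\Lambda-\Lambda')(\varphi)=\E[\chi Y\varphi(z)]$ for a random variable $Y$, not depending on $\varphi$, with $\E Y^2\le C\eta^{2r}$.

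Let $u$ be tame and $\cE_j$-valued. Apply \eqref{eq:ibp} with $S=S_a$ and $f=\chi^2\varphi(z)\langle S_a,u\rangle$, and sum over $a$. This gives
\begin{equation}\label{eq:star}
\Lambda[\langle x_j,u\rangle,0]\approx\Lambda[\dv_ju,\,B_{1j}u].
\end{equation}
Here $Y=\frac2N\sum_{k\le2}D_k\chi[B_{kj}u]$. It is at most $C(1+\|x\|)^C$ and vanishes unless $\eta s>1/10$, so the required bound follows from \eqref{eq:rare}, Lemma~\ref{lem:norms} and the Cauchy--Schwarz inequality.

The same argument proves \eqref{eq:star} for $j=1$ and $u=B_{11}^{-1}v$ with $v$ tame. Indeed, this $u$ is smooth near the support of $\chi$. On that support $u$ and $Du$ obey the bounds of Step~2, because $D(B_{11}^{-1})=-B_{11}^{-1}(DB_{11})B_{11}^{-1}$.

\medskip\noindent\emph{Step 4: eliminating $x_2,x_3,\dots$.}
We claim that for tame $F$ and $v$ there are tame $F_0,F',v'$, with $F_0$ depending only on $z$, such that
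\begin{equation}\label{eq:elim}
\Lambda[F,v]\approx\Lambda[F_0,0]+\eta\,\Lambda[F',v'].
\end{equation}
First put $u=v/b_{11}$, so that $v=B_{11}u-\eta B'_{11}u$. By \eqref{eq:star},
\[
\Lambda[0,v]\approx\Lambda[\langle z,u\rangle-\dv_1u,\,0]-\eta\,\Lambda[0,B'_{11}u].
\]
It therefore suffices to treat $v=0$, which we do by induction on $\deg F$. The case of a constant is trivial.

Let $\sigma_j=b_{1j}/b_{11}$, which vanishes for even $j$, and let $\hat x=(z,\sigma_2z,\sigma_3z,\dots)$. Then
\[
F(x)=F(\hat x)+\sum_{j\ge2}\langle x_j-\sigma_jz,\,u_j\rangle,\qquad u_j=\int_0^1\nabla_jF\big(\hat x+\tau(x-\hat x)\big)\,d\tau .
\]
The term $F(\hat x)$ is tame and depends only on $z$. By (a), each $u_j$ is tame, of degree less than $\deg F$. If $\sigma_j\neq0$ then $\cE_j=\cE_1$, so we may apply \eqref{eq:star} to $u_j$ with both indices $j$ and $1$. We obtain
\[
\Lambda[\langle x_j-\sigma_jz,u_j\rangle,0]\approx\Lambda\big[\dv_ju_j-\sigma_j\dv_1u_j,\ (B_{1j}-\sigma_jB_{11})u_j\big],
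\]
where the terms containing $\sigma_j$ are omitted for even $j$. By the choice of $\sigma_j$, the constant part of $B_{1j}-\sigma_jB_{11}$ is zero. So the second argument on the right is $\eta$ times a tame polynomial. By (c), the first argument is a tame polynomial of degree less than $\deg F$, plus $\eta$ times a tame polynomial. The induction hypothesis now gives \eqref{eq:elim}.

\medskip\noindent\emph{Step 5: iteration.}
Let $S\in\cE_1$ be a constant matrix with $\|S\|_{\rm tr}\le1$. Applying \eqref{eq:elim} $r$ times gives
\[
\Lambda[0,S]\approx\Lambda[F_0,0]+\eta^r\Lambda[F',v']
\]
with $F_0=F_0(z)$, $F'$ and $v'$ tame. For $u=B_{11}^{-1}v'$, relation \eqref{eq:star} gives $\Lambda[F',v']\approx\Lambda[F'+\langle z,u\rangle-\dv_1u,\,0]$. The scalar on the right is at most $C(1+\|x\|)^C$ on the support of $\chi$. Hence $\eta^r\Lambda[F',v']\approx0$, and $\Lambda[0,S]\approx\Lambda[F_0,0]$.

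Apply this to $S=S_a/\sqrt{2N}$, where $S_a$ runs through the $N(N+1)$ vectors of an orthonormal basis of $\cE_1$. We get
\[
\E\big[\chi^2D\varphi(z)[S_a]\big]=\E[\chi^2Q_a(z)\varphi(z)]+\E[\chi Y_a\varphi(z)].
\]
The $Q_a$ are polynomials of degree bounded in terms of $p$, and
\[
\Big(\sum_a\E Y_a^2\Big)^{1/2}\le CN^{5/2}\eta^r\le CK^{-5}.
\]
Take $w=\chi^2/\E\chi^2$. Take $R_a=Y_a/\chi$ where $\chi>0$, and $R_a=0$ elsewhere. Rescaling from $z$ to $Z$ multiplies $Q$ and $R$ by a factor $O(N^{-1/2})$ and gives \eqref{eq:score}. The bound on $w-1$ in \eqref{eq:small} follows from \eqref{eq:rare}.
\end{proof}

\subsection{From the score to total variation distance}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $d,w,Q,R$ from Proposition~\ref{prop:score} and let $n=\max\{2d,8(p+1)\}$. Assume first that $\eps\le\eps_0$, for a small constant $\eps_0=\eps_0(p)$. Let $\E_w$ denote expectation with weight $w$, and let $\mu$ be the law of $Z$ under this weight. By \eqref{eq:small}, $\mu$ is within $CK^{-5}$ of the law of $Z$ in total variation.

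Let $F$ be a polynomial of degree at most $n$. By \eqref{eq:lowdeg}, Proposition~\ref{prop:low} and hypercontractivity, $\E F(Z)^2\le C\|F\|_2^2$. Using \eqref{eq:small}, and then \eqref{eq:lowdeg} and \eqref{eq:epslow}, we find
\begin{equation}\label{eq:compare}
|\E_wF(Z)-\E F(Z)|\le CK^{-5}\|F\|_2,\qquad\Big|\E_wF(Z)-\int F\,d\gamma\Big|\le C\eps\|F\|_2 .
\end{equation}

\emph{Upper bound.} Put $V(X)=X-Q(X)$. Minkowski's inequality and hypercontractivity give $\big\||V|^2\big\|_2\le C\|V\|_2^2$. So \eqref{eq:compare} shows that $\|V\|_2^2\le2\,\E_w|V(Z)|^2$ when $\eps_0$ is small. Use each coordinate of $V$ as the test function in the corresponding coordinate of \eqref{eq:score}, and sum. The result is
\[
\E_w|V(Z)|^2=\E_w[\delta V(Z)]+\E_w\langle R,V(Z)\rangle .
\]
Since $\delta V$ has Gaussian mean zero, \eqref{eq:compare} bounds the first term on the right by $C\eps\|V\|_2$. The second is at most $CK^{-5}(\E_w|V(Z)|^2)^{1/2}$. Therefore $\E_w|V(Z)|^2\le C\eps^2$.

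By \eqref{eq:score}, the distributional gradient of $\mu$ is the finite measure $-(Q+\bar R)\mu$, where $\bar R(Z)=\E_w[R\mid Z]$. Hence $\mu$ has a Lebesgue density in $W^{1,1}$, and $f=d\mu/d\gamma$ satisfies $\nabla f=(V-\bar R)f$. Apply the Poincar\'e inequality to $\sqrt{f+\tau}$ and let $\tau\downarrow0$. This gives
\[
1-\Big(\int\sqrt f\,d\gamma\Big)^2\le\frac14\int|V-\bar R|^2\,d\mu\le C\eps^2 .
\]
Consequently
\begin{equation}\label{eq:hell}
\dtv(\mu,\gamma)\le\|\sqrt f-1\|_2\le C\eps,
\end{equation}
and the upper bound follows from \eqref{eq:epslow}.

\emph{Lower bound.} By the equality case of \eqref{eq:lowdeg} and Proposition~\ref{prop:low}, there is a polynomial $H$ of degree at most $2(p+1)$ with $\int H\,d\gamma=0$, $\|H\|_2=1$ and $\E H(Z)=\beta_{p+1}\ge c\eps$. For large $K$, \eqref{eq:epslow} and \eqref{eq:compare} give
\[
\int H(f-1)\,d\gamma\ge c\eps,\qquad\int H^4(f+1)\,d\gamma\le C .
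\]
Split the first integral according to whether $|H|\le T$, and use \eqref{eq:hell}:
\[
c\eps\le2T\dtv(\mu,\gamma)+\frac1T\int H^2\,|\sqrt f-1|\,(\sqrt f+1)\,d\gamma\le2T\dtv(\mu,\gamma)+\frac{C\eps}T .
\]
Taking $T$ to be a large constant yields $\dtv(\mu,\gamma)\ge c\eps$. Since $K^{-5}\le16\eps/K$, the same bound with a smaller $c$ holds for the law of $Z$.

It remains to consider $\eps>\eps_0$, where the upper bound is trivial. Since $|\Delta_k|\le\Cat_kK$, we have $\eps_p(2)\le C/K\le\eps_0$ for large $K$. Also $\eps_p(N'+1)\le2^{p+1}\eps_p(N')$ for all $N'\ge1$. So some $N'$ with $2\le N'<N$ satisfies $2^{-p-1}\eps_0<\eps_p(N')\le\eps_0$. By monotonicity, $\dtv(Z_N,\G_N)\ge\dtv(Z_{N'},\G_{N'})\ge c$.
\end{proof}

\section{Proof of lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma~\ref{lem:corner}}

View polynomials on $\Sym_N$ as polynomials on $\Sym_M$ that depend only on the upper left block. This embedding is a Fischer isometry, and restriction to $\Sym_N$ is the orthogonal projection onto its image. The description by principal minors shows that $\mathcal V^N_\kappa\subset\mathcal V^M_\kappa$ when $\ell(\kappa)\le N$. So the orthogonal complement of $\mathcal V^N_\kappa$ in $\mathcal V^M_\kappa$ is orthogonal to every $\mathcal V^N_\lambda$, and it restricts to zero. For the same reason all of $\mathcal V^M_\kappa$ restricts to zero when $\ell(\kappa)>N$. Thus
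\begin{equation}\label{eq:restrict}
\Phi^M_\kappa|_{\Sym_N}=\Phi^N_\kappa\ \text{ if }\ell(\kappa)\le N,\qquad \Phi^M_\kappa|_{\Sym_N}=0\ \text{ otherwise}.
\end{equation}

The power series $\Psi(Y)=\E e^{\langle Y,W\rangle-|Y|^2/2}$ is invariant, and its Fischer product with a real polynomial $F$ is $\E\,\wick F(W)$. Therefore
\[
\Psi=\sum_\kappa a_\kappa\,d_\kappa(M)^{-1/2}\,\Phi^M_\kappa .
\]
The restriction of $\Psi$ to $\Sym_N$ is the corresponding series for $Z_N$, whose coefficient of $\Phi_\kappa^N$ is $d_\kappa(N)^{-1/2}\,\E H^N_\kappa(Z_N)$. Comparing coefficients by \eqref{eq:restrict} proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:traces}}

(i) Wigner's moment computation gives $\E\Tr(\G_M^\dagger\G_M)^k=\Cat_kM^{k+1}+O(M^k)$. The leading terms are the closed walks of length $2k$ around trees with $k$ edges. Such a walk crosses each edge once at an odd step and once at an even step, so it pairs each entry with its conjugate. On the other hand, $\Tr(W^\dagger W)^k=(M+1)^k\theta^{-k}\sum_j t_j^{2k}$. Subtracting gives the formula for $y_k(W)$. For $k=1$ both traces equal $M(M+1)$.

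(ii) We have $|\nabla\Tr(X^\dagger X)^k|^2\le4k^2\Tr(X^\dagger X)^{2k-1}$, whose Gaussian mean is $O(M^{2k})$. The Poincar\'e inequality gives $\|y_k\|_2\le C$. Hypercontractivity and H\"older's inequality then give $\|y_\lambda\|_2\le C$. So the matrix that expresses the $y_\lambda$ in the orthonormal basis $(H^M_\kappa)$ has bounded entries. It is block triangular with respect to the size of the partitions, with square diagonal blocks. It suffices to show that these blocks have bounded inverses.

Put $P_\lambda(X)=\prod_i\Tr(X^\dagger X)^{\lambda_i}$. For $|\lambda|=k$, the leading term of $y_\lambda$ is $(M+1)^{-k}P_\lambda$. The Gram matrix of the $k$-th diagonal block is therefore $(M+1)^{-2k}\langle P_\lambda,P_{\lambda'}\rangle_{\rm F}$. Distinct monomials in the variables $X_{ij},\bar X_{ij}$, $i\le j$, are Fischer-orthogonal and have norm at least $1$. Expanding the traces, $P_\lambda$ contains at least $cM^{2k}$ monomials with $2k$ distinct indices, each with a positive integer coefficient. The indices of such a monomial form cycles of lengths $2\lambda_i$, so it occurs in no other $P_{\lambda'}$. Hence
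\[
\Big\|\sum_{|\lambda|=k}s_\lambda P_\lambda\Big\|_{\rm F}^2\ge cM^{2k}\sum_{|\lambda|=k}s_\lambda^2
\]
for all real $s_\lambda$, which is the required bound.

(iii) The space $\mathcal V^M_{(k)}$ is generated by $X_{11}^k$, so it is spanned by the functions $(v^TXv)^k$, $v\in\C^M$. By Schur's lemma, $\Phi^M_{(k)}(X)=\omega_k\,\E|v^TXv|^{2k}$, where $v$ is a standard complex Gaussian vector and $\omega_k>0$. By \eqref{eq:restrict} with $N=1$, the constant $\omega_k$ does not depend on $M$. Wick's formula expands the expectation in the $P_\lambda$ with nonnegative integer coefficients. The coefficient of $P_{(k)}$ counts the pairings that form a single cycle, so it is at least $1$. Comparing leading terms gives $c_{(k)(k)}\ge\omega_k(M+1)^kd_{(k)}(M)^{-1/2}\ge c$. \qed

\subsection{Proof of Lemma~\ref{lem:norms}}

The eigenvalues $\nu_i$ of $A^k-\alpha_kI$ satisfy $\sum_i\nu_i=0$, $|\nu_i|\le1$ and $\sum_i\nu_i^2\le2K$. The unitary group acts transitively on the unit sphere of $\R^{2M}$. So for a fixed unit vector $v\in\R^{2N}$, the variable $v^T(X_k-\alpha_kI)v$ has the law of $\sum_i\nu_i\zeta_i^2/|\zeta|^2$, where $\zeta$ is a standard Gaussian vector in $\R^{2M}$.

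This ratio is independent of $|\zeta|$, and $\E|\zeta|^{2s}\ge(2M)^s$ for $s\ge1$. Bernstein's inequality \cite[\S2.8]{Vershynin} therefore gives
\[
\big(\E|v^T(X_k-\alpha_kI)v|^s\big)^{1/s}\le\frac1{2M}\Big(\E\Big|\sum_i\nu_i(\zeta_i^2-1)\Big|^s\Big)^{1/s}\le C\,\frac{\sqrt{sK}+s}M .
\]
The norm of a symmetric $2N\times2N$ matrix is at most twice the maximum modulus of its quadratic form on a $\frac14$-net of the sphere, and there is such a net with at most $9^{2N}$ points \cite[\S\S4.2, 4.4]{Vershynin}. Take $s=qN$, and bound the $s$-th power of the maximum by the sum of the $s$-th powers. Since $N\le K$,
\[
\big(\E\|X_k-\alpha_kI\|^q\big)^{1/q}\le C_q\sqrt{NK}/M=C_q\,\theta\eta .
\]
The same net argument applies to $g$, because $v^Tgv$ is a centered Gaussian of variance at most $1/N$. \qed

\section{Proofs of the remaining results}\label{sec:cons}

\subsection{Proof of Theorem~\ref{thm:equal} and Corollary~\ref{cor:ggt}}

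For equal squeezing, $\Delta_k=K(1-\Cat_k\theta^{k-1})$. Thus
\[
\eps_3(N)=\frac{N^2}{M^2}+|1-2\theta|\frac{N^2}K+|1-5\theta^2|\frac{N^3}{K^2}+|1-14\theta^3|\frac{N^4}{K^3}.
\]
The polynomials $1-2\theta$ and $1-5\theta^2$ have no common zero, so $|1-2\theta|+|1-5\theta^2|\ge c$ on $[0,1]$. For $N\le K$ it follows that $\eps_3(N)\asymp|1-2\theta|N^2/K+N^3/K^2$. Theorem~\ref{thm:main} with $p=3$ now proves Theorem~\ref{thm:equal} for $N\le K^{2/3}$. For larger $N$ the minimum in the statement equals $1$, and we use monotonicity from $N'=\lfloor K^{2/3}\rfloor$.

For the corollary, fix $N$ and $K$ and let $M\to\infty$. Then $\dtv(\sqrt MU_{NK},G)\to0$ by \cite[Theorem~A.1]{SMG}, and so $\dtv(Z_N,GG^T/\sqrt K)\to0$. The expression in Theorem~\ref{thm:equal} tends to $\min\{1,N^2/K+N^3/K^2\}\asymp\min\{1,N^2/K\}$. \qed

\subsection{Proof of Corollary~\ref{cor:levels}}

Take $p=2L+1$. We begin with the converse. Let $\tau_1,\dots,\tau_L$ be the nonzero values of the profile, repeated if there are fewer than $L$. Put $q(x)=x\prod_i(x^2-\tau_i^2)$ and write $q(x)^2=\sum_{k=1}^pq_kx^{2k}$, so that $|q_k|\le C$.

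Let $\varsigma$ be the semicircle law of variance $\theta$, whose $2k$-th moment is $\Cat_k\theta^k$. A monic polynomial of degree $p$ has squared norm at least $\theta^p$ in $L^2(\varsigma)$, the minimum being attained by the rescaled Chebyshev polynomial of the second kind. Since $q(t_j)=0$ for all $j$, and $\Delta_1=0$,
\[
-\sum_{k=2}^pq_k\Delta_k=M\int q^2\,d\varsigma\ge M\theta^p .
\]
For $N\le K$ this gives $\eps_p(N)\ge cM\theta^p(N/K)^p=cN^p/M^{p-1}$. Theorem~\ref{thm:main} proves the converse for $N\le K^{1-1/p}$. Because $K\ge\theta_0M$, the bound is of constant order at the end of this range, and monotonicity covers larger $N$.

Now consider the stated profile. The Gaussian quadrature rule for the semicircle law of variance $1$ has nodes $2\cos(i\vartheta)$ and weights $\sin^2(i\vartheta)/(L+1)$, for $1\le i\le2L+1$. It is exact through degree $4L+1$ \cite[\S3.4]{Szego}. The nodes are symmetric about zero, so
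\[
\sum_jt_j^{2k}=M\Cat_k(2\cos\vartheta)^{-2k}+O(1),\qquad1\le k\le2L .
\]
Hence $K\ge M/5$ for large $M$, and $\Delta_k=O(1)$ for $k\le2L$. Using $|\Delta_k|\le CM$ for $k=p,p+1$, together with the lower bound just proved, we get $\eps_p(N)\asymp N^2/M^2+N^p/M^{p-1}$ for $N\le K$. Theorem~\ref{thm:main} and monotonicity finish the proof. \qed

\subsection{Proof of Theorem~\ref{thm:linear}}

Let $m=M(M+1)$ and write $\G_M=\sqrt s\,\Omega$. Here $\Omega$ is uniform on the unit sphere of $\Sym_M$, and $s$ is an independent $\chi^2$ variable with $m$ degrees of freedom. Take the profile proportional to the singular values of $\Omega$. By the Takagi factorization, $a_\kappa=H^M_\kappa(\sqrt m\,\Omega)$.

For fixed $\Omega$ and $|\kappa|=k\ge1$, the function $F(s)=H^M_\kappa(\sqrt s\,\Omega)$ is a polynomial in $s$ of degree at most $k$. Expanding it in Legendre polynomials on $I=[m,m+\sqrt m]$ gives $F(m)^2\le(k+1)^2|I|^{-1}\int_IF^2$. The density of $s$ is at least $c/\sqrt m$ on $I$. Averaging over $\Omega$,
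\[
\E a_\kappa^2\le Ck^2\|H^M_\kappa\|_2^2=Ck^2 .
\]
Let $\pi(k,l)$ be the number of partitions of $k$ with $l$ parts. The sum of $a_\kappa^2/\big(|\kappa|^5\pi(|\kappa|,\ell(\kappa))\big)$ over all nonempty $\kappa$ with $\ell(\kappa)\le M$ has expectation at most $C\sum_kk^{-2}$. So with probability at least $1/2$,
\begin{equation}\label{eq:good}
\sum_{|\kappa|=k,\ \ell(\kappa)=l}a_\kappa^2\le Ck^5\pi(k,l)\qquad\text{for all }k\text{ and }l .
\end{equation}
Fix a profile satisfying \eqref{eq:good}. We may assume $N\le M/20$, since otherwise the claim is trivial.

Write $(a)_j=a(a+1)\cdots(a+j-1)$. List the boxes $(i,j)$ of $2\kappa$ row by row, numbering them from $0$. The value $j-i$ of each box is at most its number, and $(N+a)/(M+a)$ increases with $a$. Hence
\[
\rho_\kappa^2\le\frac{(N)_{2k}}{(M)_{2k}}=\E\,\xi^{2k},\qquad \xi\sim\operatorname{Beta}(N,M-N).
\]
Let $\pi_N(k)=\sum_{l\le N}\pi(k,l)$. Since $a_{(1)}=0$, \eqref{eq:good} gives
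\[
\beta_\infty^2:=\sup_n\beta_n^2\le C\,\E\sum_{k\ge2}k^5\pi_N(k)\,\xi^{2k}.
\]
On the event $\xi\le1/2$, the bound $\pi_N(k)\le2^k$ shows that the sum is at most $C\xi^4$, and $\E\xi^4\le24N^4/M^4$.

On the event $\xi>1/2$, use
\[
k^5\pi_N(k)\le k^5\binom{k+N-1}k\le(N)_5\binom{k+N+4}k .
\]
The sum is then at most $(N)_5(1-\xi)^{-N-5}$. The density of $\xi$ at $b$ is $N\binom{M-1}Nb^{N-1}(1-b)^{M-N-1}$, and $\binom MN\le(20e)^{M/20}\le e^{M/5}$. So this event contributes at most $CM^6e^{M/5}2^{-(M-2N-6)}\le CM^{-4}$. Altogether $\beta_\infty\le CN^2/M^2$.

It follows that $f=1+\sum_{\kappa\ne\emptyset,\ \ell(\kappa)\le N}\rho_\kappa a_\kappa H^N_\kappa$ belongs to $L^2(\gamma_N)$. By Lemma~\ref{lem:corner} and invariance, the signed measure $f\gamma_N$ has the same moments as the law of $Z_N$. Both have finite exponential moments of every order, the first by the Cauchy--Schwarz inequality and the second because $Z_N$ is bounded. Hence they coincide, and
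\[
\dtv(Z_N,\G_N)=\tfrac12\|f-1\|_1\le\tfrac12\beta_\infty\le CN^2/M^2 .\qquad\qed
\]

\section{Discussion}

The largest Gaussian block that can be hidden in a Haar random interferometer is governed by the agreement between the moments of the squeezing profile and those of the quarter-circle law. For equal squeezing, $\sqrt M$ is the correct threshold at every fixed squeezed fraction other than one half, where it is $M^{2/3}$. For any $\delta>0$, a bounded number of squeezing strengths gives hiding with $M=N^{1+\delta}$ modes. A sequence of thresholds also appears for Wishart matrices in the work of Ch\'etelat and Wells \cite{CW}. There the approximating law changes at each threshold, whereas here it is always that of $\G_N$.

These are statements about distributions, and we claim no new hardness theorem. Typical outcomes with many more than $\sqrt M$ photons contain collisions. By \eqref{eq:prob}, our results still apply to any fixed pattern occupying $N$ modes, and they identify its amplitude, up to normalization and the stated error, with a hafnian of $\G_N$ with repeated rows and columns. A hardness argument along these lines would also need an average-case assumption for such hafnians, and an instance-generating procedure such as the one developed in \cite{SGGM} for the collision-free regime. See \cite{Grier,Bouland} for other approaches to regimes with many collisions. Our constants are not explicit, and the limiting value of the distance in the critical windows remains to be determined.

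\end{document}
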